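# A short proof of the quantitative hydrodynamic limit for non-gradient Glauber–Kawasaki dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funaki proved that non-gradient Glauber–Kawasaki dynamics with reaction rate $K\le\delta\log N$ follows its reaction–diffusion equation up to an error $N^{-\kappa}$, and deduced that its interfaces move by an anisotropic curvature flow. His proof rests on the quantitative homogenization theory of Funaki, Gu and Wang. We give a short proof of the same theorem, including the homogenization estimates. These follow from hole filling for Walsh coefficients. The dynamical part reduces to an elementary inequality for the entropy production.

## 1. Introduction

### 1.1 The model and the theorem

Let $d\ge1$. Configurations $\eta$ are $\{0,1\}$-valued functions on $\mathbb Z^d$ or on $\mathbb T_N^d=(\mathbb Z/N\mathbb Z)^d$. For sites, $|x|$ is the sup norm, and $\Lambda_n=\{|x|\le n\}$. For a bond $b=\{x,x+e_i\}$ put $x_b=x$, and let $b_i=\{0,e_i\}$. Write $\eta^b$ for $\eta$ with the two values on $b$ exchanged, and $\eta^x$ for $\eta$ flipped at $x$. Set
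$$\pi_bF(\eta)=F(\eta^b)-F(\eta),\qquad \tau_xF(\eta)=F(\eta_{x+\cdot}).$$
Let $\langle\cdot\rangle_u$ be expectation under the Bernoulli product measure of density $u$, and let $\chi(u)=u(1-u)$.

The process on $\mathbb T_N^d$ has generator $N^2L_E+KL_G$, where $K\ge1$ and
$$L_E=\sum_bc_b\pi_b,\qquad L_GF=\sum_xc_x\,\big(F(\eta^x)-F(\eta)\big).$$
The exchange rates satisfy $c_{b+x}=\tau_xc_b$ and $0<c_*\le c_b\le c^*$, and $c_b$ does not depend on $\eta|_b$. The flip rates are $c_x=\tau_x(c^+(1-\eta_0)+c^-\eta_0)$, where $c^\pm\ge0$ do not depend on $\eta_0$. The functions $c_{b_i}$ and $c^\pm$ depend only on $\eta|_{\Lambda_{r_0}}$, for some integer $r_0\ge2$. The reaction term is
$$f(u)=(1-u)\langle c^+\rangle_u-u\langle c^-\rangle_u ,$$
and, as in [F], $f(0)>0>f(1)$.

For $\theta\in\mathbb R^d$, a local function $F$ and $b=\{x,x+e_i\}$, put
$$(S\theta)_b=\theta_i(\eta_x-\eta_{x+e_i}),\qquad (\mathsf dF)_b=\sum_y\pi_b\tau_yF .$$
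The symmetric diffusion matrix is defined by
$$2\chi(u)\,\theta\cdot D(u)\theta=\inf_F\mathcal E_u(F),\qquad \mathcal E_u(F)=\sum_i\big\langle c_{b_i}(S\theta+\mathsf dF)_{b_i}^2\big\rangle_u .$$
Given $\rho_0\in C^5(\mathbb T^d)$ with $0<\rho_0<1$, let $\rho_K$ be the classical solution of
$$\partial_t\rho=\operatorname{div}(D(\rho)\nabla\rho)+Kf(\rho),\qquad\rho(0)=\rho_0. \tag{1}$$
Let $\mu_t$ be the law of $\eta(t)$, and let $\nu_t$ be the product measure with means $\rho_K(t,x/N)$. Write $H(t)=E_{\mu_t}\log(\mu_t/\nu_t)$ and $\rho^N(t)=N^{-d}\sum_x\eta_x(t)\delta_{x/N}$.

**Theorem 1** ([F, Theorem 1.1]). *Suppose $H(0)\le C_1N^{d-\kappa_1}$ with $\kappa_1>0$. There is $\mathfrak c>0$ such that, for all $T>0$, $\alpha>d/2$ and $1\le K\le(\mathfrak c/T)\log N$,*
$$\sup_{t\le T}E\,\|\rho^N(t)-\rho_K(t)\|_{H^{-\alpha}(\mathbb T^d)}^2\le C_{T,\alpha}N^{-\kappa},$$
*where $\kappa>0$ does not depend on $T$.*

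To pass to interface motion, [F] quotes the following deterministic result, and so do we.

**Sharp interface limit** (Funaki–Park [FP, Theorem 1.2], on the torus). Let $d\ge2$. Assume that:

- $f$ has exactly three zeros $\rho_-<\rho_*<\rho_+$ in $(0,1)$, with $f'(\rho_\pm)<0<f'(\rho_*)$;
- $\int_{\rho_-}^{\rho_+}fD\,du=0$;
- $\Gamma_0=\{\rho_0=\rho_*\}$ is a closed $C^5$ hypersurface on which $\nabla\rho_0\ne0$.

Put $a_e=e\cdot De$ and $W_e(u)=-2\int_{\rho_-}^ua_ef$. Let $\Gamma_t$ move with normal velocity $-\sum_{i,j}\mathsf m_{ij}(\mathbf n)\partial_i\mathbf n_j$, where
$$\mathsf m_{ij}(e)=\Big(\int_{\rho_-}^{\rho_+}\sqrt{W_e}\,du\Big)^{-1}\int_{\rho_-}^{\rho_+}\Big[D_{ij}\sqrt{W_e}-\tfrac12\,\partial_{e_i}W_e\;\partial_{e_j}\frac{a_e}{\sqrt{W_e}}\Big]du .$$
Let $\Xi_t$ equal $\rho_+$ on the side of $\Gamma_t$ issued from $\{\rho_0>\rho_*\}$, and $\rho_-$ on the other side. Then there is $T>0$, within the lifetime of the classical flow, with the following property. For every small $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $K$ and $\log K/(2Kf'(\rho_*))\le t\le T$, we have $|\rho_K(t)-\Xi_t|\le\varepsilon$ outside the $C_\varepsilon K^{-1/2}$-neighbourhood of $\Gamma_t$.

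**Theorem 2** ([F, §1.5]). *Under these assumptions and those of Theorem 1, if $K=K(N)\to\infty$, then for all $t_0\in(0,T]$ and $\alpha>d/2$,*
$$\sup_{t_0\le t\le T}E\,\|\rho^N(t)-\Xi_t\|^2_{H^{-\alpha}(\mathbb T^d)}\longrightarrow0 .$$

### 1.2 Previous work and what is new

The non-gradient method is due to Varadhan [V] and Quastel [Q]. Funaki, Uchiyama and Yau [FUY] combined it with Yau's relative entropy method [Y] and proved the hydrodynamic limit for $L_E$, without a rate. Interface motion for gradient models is treated in [FvMST].

The only proof of Theorem 1 that I know is that of [F]. It takes its algebraic convergence rates from Funaki, Gu and Wang [FGW], a paper of over a hundred pages. That paper uses renormalization of subadditive quantities, a modified Caccioppoli inequality, and a multiscale Poincaré inequality obtained by lifting to independent particles. The later corrector estimates in [GY, GZ] also rely on [FGW].

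**The contribution here is a new proof of both the static and the dynamical part.** No result of [F], [FGW] or [FUY] is used.

1. A weighted Poincaré inequality holds for every particle number $k\ge2$, uniformly in $k$ (Lemma 3). Applied to Walsh coefficients, it gives the algebraic homogenization rate from one test function and hole filling (Proposition 6). This replaces the renormalization argument.
2. A two-point inequality bounds the entropy production in terms of an arbitrary trial flux (Lemma 9). One choice of flux performs both the gradient replacement and the one-block replacement. This removes the canonical CLT variances, the Feynman–Kac formula and the eigenvalue perturbation. Hoeffding's inequality replaces the large deviation estimate.

Several ingredients have precedents. Hole filling is due to Widman [W]. Orthogonal expansions were used for the regularity of diffusion coefficients in [LOV, B], and for closed forms in [Sa]. The path comparison behind the unweighted Poincaré inequality is classical [Q]. Our cutoff is an average of conditional expectations, as in [GGM, FGW]. Correcting the entropy by a local function, and letting that function depend on the empirical density, follow [FUY]. Sup bounds obtained from mixing appear in [FGW], and the colouring argument in §5 appears in [JM]. Pairing a trial potential with a trial flux is the idea of Prager and Synge [PS]; see [Sh] for flows and diffusion coefficients.

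### 1.3 Standard facts used

**(A) Bernoulli–Laplace spectral gap** [DS]. If $v$ has mean zero on the $k$-subsets of a finite set $Q$, then
$$\sum_Av(A)^2\le\frac1{2|Q|}\sum_A\sum_{x\in A,\;y\in Q\setminus A}\big(v(A\cup\{y\}\setminus\{x\})-v(A)\big)^2.$$

**(B) Entropy and Hoeffding inequalities.** We have $E_{\mu_t}X\le H(t)+\log E_{\nu_t}e^X$. If $Y=|\Lambda|^{-1}\sum_{x\in\Lambda}\phi_x(\eta_x-E_{\nu_t}\eta_x)$ with $\phi_x\in[-1,1]$, then $\nu_t(|Y|>s)\le2e^{-2|\Lambda|s^2}$. Hence $E_{\nu_t}e^{|\Lambda|Y^2}\le3$.

**(C) Parabolic regularity** [LSU, Ch. III–V], [L, Ch. IV, VI]. Let $D$ and $f$ be smooth on a compact interval $I$, with $D$ positive definite. Consider an $I$-valued classical solution of (1) on $[0,\infty)\times\mathbb R^d$ with $K=1$. Its derivatives $\partial_t^k\nabla^l\rho$ with $2k+l\le3$ are bounded in terms of $d,D,f,I$ and $\|\rho(0)\|_{C^5}$ only. This is the De Giorgi–Nash estimate followed by Schauder estimates, on unit cylinders.

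Below, $C$ depends only on $d$ and the rates, and from §5 on also on $\rho_0$. In particular it never depends on the density $u$.

## 2. A weighted Poincaré inequality

Fix $n\ge r_0$ and put $Q=\Lambda_{2n}$. We identify a finite set $A\subset\mathbb Z^d$ with its indicator, so that $A^b$ and $\pi_bv(A)$ make sense. Define
$$r_b(A)=\min\{m\ge r_0:A\subset x_b+\Lambda_m\},\qquad w_b(A)=\big(r_b(A)/4n\big)^{1/2}.$$
Then $r_b(A^b)=r_b(A)\ge\frac12\operatorname{diam}A$, and $w_b(A)\le1$ if $A,b\subset Q$.

**Lemma 3.** *Let $v$ have mean zero on the $k$-subsets of $Q$. With $C$ independent of $k$,*
$$\sum_Av(A)^2\le Cn^2\sum_{b\subset Q}\sum_A(\pi_bv(A))^2. \tag{2}$$
*If $k\ge2$, then also*
$$\sum_{A\subset\Lambda_n}\Big(\frac n{\operatorname{diam}A}\Big)^{1/2}v(A)^2\le Cn^2\sum_{b\subset Q}\sum_Aw_b(A)(\pi_bv(A))^2. \tag{3}$$

*Proof. Step 1.* Join $x\ne y$ in $Q$ by the path that adjusts the coordinates one after another. Let $\beta_1,\dots,\beta_l$ be its bonds, and put $\beta_{l+j}=\beta_{l-j}$ for $0<j<l$. Exchanging across $\beta_1,\dots,\beta_{2l-1}$ in turn transposes $x$ and $y$. Along the way, the content of any other site is never displaced by more than one step.

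Put $A_0=A$ and $A_j=A_{j-1}^{\beta_j}$. Suppose $k\ge2$, $x\in A$ and $y\notin A$, and pick $z\in A\setminus\{x\}$. Every $A_j$ has a point within distance 1 of $z$, so
$$r_{\beta_j}(A_{j-1})\ge\max(1,|z-x_{\beta_j}|-1).$$
The path consists of at most $d$ straight segments of length at most $4n$. Hence $\sum_j1/w_{\beta_j}(A_{j-1})\le Cn$, and Cauchy–Schwarz gives
$$\big(v(A_{2l-1})-v(A)\big)^2\le Cn\sum_jw_{\beta_j}(A_{j-1})\big(\pi_{\beta_j}v(A_{j-1})\big)^2 .$$
Insert this in (A). The map $A\mapsto A_{j-1}$ is a bijection, and each bond lies on at most $Cn^{d+1}$ paths. Therefore
$$\sum_Av(A)^2\le Cn^2\sum_{b\subset Q}\sum_Aw_b(A)(\pi_bv(A))^2. \tag{4}$$
The same argument with $w$ replaced by 1 proves (2) for every $k$.

*Step 2.* Let $k\ge2$. Fix a $(k-1)$-set $B\subset Q$ and a line parallel to $e_1$. The points of $Q$ on this line that are lexicographically larger than all of $B$, if any, form a segment $x^j=x^0+je_1$, $0\le j\le p$. It ends on the face $x_1=2n$. Call the family of sets $A_j=B\cup\{x^j\}$ a *ray*.

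The rays partition the $k$-subsets of $Q$. A ray containing a subset of $\Lambda_n$ has $n\le p\le4n$. With $\beta_j=\{x^j,x^{j+1}\}$, both $\operatorname{diam}A_j$ and $r_{\beta_j}(A_j)$ are at least $\max(1,j)$. On such a ray, Cauchy–Schwarz therefore gives
$$\max_jv(A_j)^2\le\frac2n\sum_jv(A_j)^2+Cn\sum_{j<p}w_{\beta_j}(A_j)\big(\pi_{\beta_j}v(A_j)\big)^2 .$$
Multiply by $\sum_j(n/\operatorname{diam}A_j)^{1/2}\le Cn$, sum over these rays, and use (4). This proves (3). ∎

**Lemma 4.** *Let $V$ be a function of $\eta|_Q$ with mean zero for each fixed number of particles in $Q$. There is a function $\psi$ of $\eta|_Q$, linear in $V$, such that*
$$\sum_{b\subset Q}\pi_b\psi=V,\qquad\|\psi\|_\infty\le Cn^{d+2}\|V\|_\infty .$$

*Proof.* Let $\Delta=\sum_{b\subset Q}\pi_b$. By the maximum principle and (2),
$$\|e^{t\Delta}V\|_\infty\le\min\{1,2^{|Q|/2}e^{-t/(Cn^2)}\}\|V\|_\infty .$$
Take $\psi=-\int_0^\infty e^{t\Delta}V\,dt$. ∎

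## 3. Homogenization by hole filling

### 3.1 Forms

Fix $u\in(0,1)$. The Walsh functions $\Psi_A=\prod_{x\in A}\big((\eta_x-u)/\sqrt{\chi(u)}\big)$, for finite $A$, form an orthonormal basis for $\langle\cdot\rangle=\langle\cdot\rangle_u$. Write $\hat v(A)=\langle v\Psi_A\rangle$, and call $|A|$ the degree. Since $\Psi_A(\eta^b)=\Psi_{A^b}(\eta)$, we have $\widehat{\pi_bv}=\pi_b\hat v$. So Lemma 3 applies to the coefficients of each degree.

A function is *$b$-odd* if it changes sign under $\eta\mapsto\eta^b$. A *form* is a family $y=(y_b)$ of square-integrable $b$-odd functions with $y_{b+x}=\tau_xy_b$. Forms are a Hilbert space under $(y,y')=\sum_i\langle y_{b_i}y'_{b_i}\rangle$, with norm $\|\cdot\|_u$. Write $cy=(c_by_b)_b$. Translation invariance gives
$$(y,\mathsf dF)=\sum_b\langle y_b\,\pi_bF\rangle. \tag{5}$$

Let $\mathcal G$ be the closure of $\{\mathsf dF:F\text{ local}\}$. The forms of degree one are exactly the $S\theta$, and $(S\theta,S\theta')=2\chi(u)\theta\cdot\theta'$. They are orthogonal to $\mathcal G$, because $\mathsf d$ preserves degree and $\mathsf d\eta_x=0$.

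Let $g=S\theta+h$ minimize $(cg,g)$ over $h\in\mathcal G$. Then $h=h^{u,\theta}$ is linear in $\theta$, and
$$cg\perp\mathcal G,\qquad\|g\|_u\le C|\theta|,\qquad\mathcal E_u(F)-\inf\mathcal E_u\ge c_*\|\mathsf dF-h\|_u^2. \tag{6}$$
Polarization gives $(cg,S\theta')=2\chi(u)\theta'\cdot D(u)\theta$. Thus
$$\sigma=cg-S(D(u)\theta)$$
is $cg$ with its degree-one part removed, and $\sigma\perp\mathcal G$.

Since $S\theta\perp\mathcal G$, we have $c_*\le D\le c^*$. Also $D$ is smooth on $(0,1)$. Indeed, in Walsh coordinates neither the space of forms nor $\mathcal G$ depends on $u$, while $S\theta$ and the bounded operator $c$ are polynomials in $u$ and $\sqrt{\chi(u)}$. So $h=-(\Pi c|_{\mathcal G})^{-1}\Pi cS\theta$ is smooth in $u$, where $\Pi$ is the orthogonal projection onto $\mathcal G$.

For a form $y$, define a weighted inner energy and a tail:
$$I_n(y)=\sum_i\sum_{A:\,r_{b_i}(A)\le4n}w_{b_i}(A)\hat y_{b_i}(A)^2,\qquad T_n(y)=\sum_i\sum_{A:\,r_{b_i}(A)>4n}\hat y_{b_i}(A)^2 .$$
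For $m\ge r_0$, multiplication by $c_b$ commutes with conditioning on $\eta|_{x_b+\Lambda_m}$. It therefore preserves the span of $\{\Psi_A:r_b(A)=m\}$, and so
$$I_n(\sigma)\le I_n(cg)\le(c^*)^2I_n(g). \tag{7}$$

### 3.2 Cutting off a function

Put $\varphi(x)=(1-|x|/n)_+$, $\varphi_b=\varphi(x_b)$ and $Z=\sum_x\varphi(x)\asymp n^d$.

**Lemma 5.** *Let $v$ be a function of $\eta|_Q$ with no terms of degree one, and put*
$$\mathcal D(v)=\sum_{b\subset Q}\sum_Aw_b(A)(\pi_b\hat v(A))^2 .$$
*There is a function $\tilde v$ of $\eta|_{\Lambda_{n-1}}$ with $\langle\tilde v^2\rangle\le Cn^2\mathcal D(v)$ such that $R_b=\pi_b\tilde v-\varphi_b\pi_bv$ satisfies, for every form $y$,*
$$\sum_b\langle R_b^2\rangle\le C\mathcal D(v),\qquad\Big|\sum_b\langle y_bR_b\rangle\Big|^2\le Cn^dI_n(y)\,\mathcal D(v). \tag{8}$$

*Proof.* For each $k$, subtract from $\hat v$ its mean over the $k$-subsets of $Q$. This does not change $\pi_bv$ for $b\subset Q$, and only degrees $k\ge2$ remain. Put
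$$\xi(A)=\min_{x\in A}\varphi(x),\qquad\tilde v=\sum_A\xi(A)\hat v(A)\Psi_A .$$
The bound on $\langle\tilde v^2\rangle$ follows from (3).

The coefficient $\hat R_b(A)$ vanishes unless $b\subset\Lambda_n$ and $A\subset Q$. In that case
$$\hat R_b(A)=\big(\xi(A^b)-\varphi_b\big)\pi_b\hat v(A)+\big(\xi(A^b)-\xi(A)\big)\hat v(A).$$
We claim that
$$\sum_{b,A}w_b(A)^{-1}\hat R_b(A)^2\le C\mathcal D(v). \tag{9}$$
The summand is invariant under $A\mapsto A^b$, so it suffices to sum over pairs with $\xi(A^b)\ge\xi(A)$.

For the first term of $\hat R_b(A)$, use $|\xi(A^b)-\varphi_b|\le r_b(A)/n\le4w_b(A)$. Its contribution is at most $C\mathcal D(v)$.

The second term is present only if $\xi(A^b)>\xi(A)$. Then $A\subset\Lambda_n$, the set $A$ has a unique point of largest norm, and $b$ contains that point. So each $A$ occurs with at most $2d$ bonds, whatever its size. Since $\xi(A^b)-\xi(A)\le1/n$, the contribution is at most
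$$Cn^{-2}\sum_{A\subset\Lambda_n}(n/\operatorname{diam}A)^{1/2}\hat v(A)^2,$$
which is at most $C\mathcal D(v)$ by (3). This proves (9).

The first bound in (8) follows because $w\le1$, and the second by Cauchy–Schwarz. ∎

### 3.3 The algebraic rate

**Proposition 6.** *There is $a\in(0,1]$ such that the following hold for all $u\in(0,1)$, $|\theta|=1$ and $n\ge r_0$.*

*(a) There is a function $\Phi$ of $\eta|_{\Lambda_{n-1}}$ with*
$$\langle\Phi^2\rangle\le Cn^{d+2},\qquad\sum_b\langle(\pi_b\Phi-\varphi_bh_b)^2\rangle\le Cn^{d-a}.$$

*(b) Every function $v$ of $\eta|_Q$ satisfies*
$$\Big|\sum_b\varphi_b\langle\sigma_b\,\pi_bv\rangle\Big|^2\le Cn^{d-a}\sum_{b\subset Q}\langle(\pi_bv)^2\rangle .$$

*Proof.* (a) Let $E_Q$ denote conditioning on $\eta|_Q$. There is a function $v$ of $\eta|_Q$ with $\pi_bv=E_Qh_b$ for all $b\subset Q$. Indeed, for a form $\mathsf dF$ one takes $v=E_Q\sum_x\tau_xF$, summed over a large box. The property passes to $\mathcal G$ because the families $(\pi_bv)_{b\subset Q}$ form a finite-dimensional space.

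Since $h$ has no terms of degree one, we may delete those of $v$. Moreover
$$\mathcal D(v)\le|Q|I_n(h)\le Cn^dI_n(g).$$
Put $\Phi=\tilde v$ and $g_b^\perp=g_b-E_Qg_b$. For $b\subset Q$ we have $g^\perp_b=h_b-E_Qh_b$, so
$$\pi_b\Phi-\varphi_bh_b=R_b-\varphi_bg_b^\perp\qquad\text{for all }b. \tag{10}$$

Multiply (10) by $c_bg_b$, take expectations and sum over $b$. The left side gives $(cg,\mathsf d\Phi)-Z(cg,h)=0$, by (5) and (6). If $\varphi_b\neq0$, then $c_b$ depends only on $\eta|_Q$, so $\langle c_bg_bg_b^\perp\rangle=\langle c_b(g_b^\perp)^2\rangle$. Using (8) and (7), we obtain
$$c_*Z\,T_n(g)\le c_*\sum_b\varphi_b\langle(g_b^\perp)^2\rangle\le\sum_b\langle c_bg_bR_b\rangle\le Cn^dI_n(g). \tag{11}$$
The first inequality holds because $r_b(A)>4n$ forces $A\not\subset Q$ when $b\subset Q$. Thus $T_n(g)\le CI_n(g)$.

Now fill the hole. The quantity
$$\Sigma_n=I_n(g)+T_n(g)=\sum_{i,A}\min\{1,(r_{b_i}(A)/4n)^{1/2}\}\,\hat g_{b_i}(A)^2$$
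is nonincreasing in $n$, is at most $\|g\|_u^2\le C$, and satisfies
$$\Sigma_{4n}\le\tfrac12I_n(g)+T_n(g)\le\Big(1-\frac1{2(1+C)}\Big)\Sigma_n .$$
Hence $I_n(g)\le Cn^{-a}$ for some $a\in(0,1]$. Part (a) now follows from (10), (11) and Lemma 5.

(b) Since $\sigma$ has no terms of degree one, we may delete those of $v$. As $(\sigma,\mathsf d\tilde v)=0$, the sum on the left equals $-\sum_b\langle\sigma_bR_b\rangle$. Apply (8), with $I_n(\sigma)\le Cn^{-a}$ and $w\le1$. ∎

## 4. A bounded corrector and flux for all densities

We now turn Proposition 6 into a statement about bounded local functions that do not depend on $u$.

**Lemma 7.** *Let $|\theta|=1$, $n\ge r_0$ and $m=n^{8d+10}$. There is a function $F$ of $\eta|_{\Lambda_m}$ with $|F|\le n$ and*
$$\|\mathsf dF-h^{u,\theta}\|_u^2\le Cn^{-a/2}\qquad\text{for all }u\in(0,1).$$

*Proof. Step 1: truncation.* Fix $u$, take $\Phi$ from Proposition 6, and put $F_u=\max(-n,\min(n,\Phi/Z))$. Then $\pi_bF_u=Z^{-1}\vartheta_b\pi_b\Phi$, where $0\le\vartheta_b\le1$, and $\vartheta_b=1$ unless $|\Phi(\eta)|$ or $|\Phi(\eta^b)|$ exceeds $nZ$. Chebyshev's inequality gives $\langle1-\vartheta_b\rangle\le Cn^{-d}$.

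In the identity
$$(\mathsf dF_u)_b=Z^{-1}\sum_x\tau_x(\vartheta_{b-x}\pi_{b-x}\Phi),$$
replace $\pi_{b-x}\Phi$ by $\varphi_{b-x}h_{b-x}$. By Proposition 6(a) and Cauchy–Schwarz, this costs at most $Cn^{-a/2}$ in $L^2$. The result is $\bar\vartheta_bh_b$, where
$$\bar\vartheta_b=Z^{-1}\sum_x\varphi_{b-x}\tau_x\vartheta_{b-x}\in[0,1],\qquad\langle1-\bar\vartheta_b\rangle\le Cn^{-d}.$$
By convexity, $((S\theta)_b+\bar\vartheta_bh_b)^2\le g_b^2+1-\bar\vartheta_b$. Hence
$$\mathcal E_u(F_u)\le\inf\mathcal E_u+Cn^{-a/2}. \tag{12}$$

*Step 2: interpolation.* If $F$ depends on $\eta|_{\Lambda_n}$ and $|F|\le n$, the integrand of $\mathcal E_u(F)$ is bounded by $Cn^{2d+2}$ and depends on $Cn^d$ sites. So $u\mapsto\mathcal E_u(F)$ is $Cn^{3d+2}$-Lipschitz. Put $p=n^{3d+3}$. For $|u-u'|\le1/p$, (12) at $u'$ gives
$$\mathcal E_u(F_{u'})\le\mathcal E_{u'}(F_{u'})+C/n\le\mathcal E_{u'}(F_u)+Cn^{-a/2}\le\mathcal E_u(F_u)+Cn^{-a/2}.$$
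Let $F^{[s]}$, $s\in[0,1]$, interpolate linearly between the functions $F_{k/p}$, $0<k<p$, and be constant on the two end intervals. It is $2np$-Lipschitz in $s$ for the sup norm. Convexity of $\mathcal E_u$, (12) and (6) give
$$\|\mathsf dF^{[u]}-h^{u,\theta}\|_u^2\le Cn^{-a/2}.$$

*Step 3: inserting the empirical density.* Let $\bar\eta_x$ be the average of $\eta$ over $x+\Lambda_m$, and put $F(\eta)=F^{[\bar\eta_0]}(\eta)$. An exchange across $b$ alters $\bar\eta_x$ for at most $Cm^{d-1}$ sites $x$, each time by at most $m^{-d}$. Hence
$$(\mathsf dF)_b=\sum_x\pi_b\tau_xF^{[s]}\big|_{s=\bar\eta_x}+O(np/m).$$
Only the sites with $|x-x_b|\le n+1$ contribute to the sum, and $\langle(\bar\eta_x-u)^2\rangle_u\le m^{-d}$. So
$$\|\mathsf dF-\mathsf dF^{[u]}\|_u\le Cnp\,(n^dm^{-d/2}+m^{-1})\le C/n.\qquad∎$$

The next proposition is all that the dynamics needs from homogenization.

**Proposition 8.** *There is $a'\in(0,1]$ such that, for every large integer $M$ and all $\theta,q\in\mathbb R^d$, there are functions $F$ and $z_b$ of $\eta|_{\Lambda_M}$ with the following properties.*

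1. *They are linear in $(\theta,q)$ and bounded by $M(|\theta|+|q|)$.*
2. *Each $z_b$ is $b$-odd, $z_b=0$ unless $b\subset\Lambda_M$, and $\sum_bz_b\equiv0$.*
3. *The forms $\gamma=S\theta+\mathsf dF$ and $j_b=(Sq)_b+\sum_x\tau_xz_{b-x}$ satisfy, for all $u\in(0,1)$,*
$$\sum_i\Big\langle\frac{(j+c\gamma)_{b_i}^2}{8c_{b_i}}\Big\rangle_u\le\chi(u)\,q\cdot\theta+CM^{-a'}|\theta|^2+C|q-D(u)\theta|^2. \tag{13}$$

*Proof.* Take $F$ from Lemma 7 for $\theta=e_1,\dots,e_d$ and extend linearly. Put $y=c\gamma-Sq$. Then $y_b$ depends only on $\eta|_{x_b+\Lambda_{3m}}$. In this proof, $Q$, $\varphi$ and $Z$ refer to the scale $3m$ in place of $n$.

The function $\sum_b\varphi_by_b$ depends only on $\eta|_Q$. By oddness it has mean zero for each particle number. Lemma 4 gives $\psi$ with $\sum_{b\subset Q}\pi_b\psi=\sum_b\varphi_by_b$. Define
$$z_b=Z^{-1}(\varphi_by_b-\pi_b\psi)\quad\text{for }b\subset Q,\qquad z_b=0\quad\text{otherwise}.$$
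For $|\theta|+|q|\le1$ and large $n$, all ranges and sup norms are at most $n^{C'}$, with $C'$ depending only on $d$. Taking $n=\lfloor M^{1/C'}\rfloor$ gives properties 1 and 2.

Multiply the equation for $\psi$ by $-2\psi$ and take expectations. By oddness,
$$X:=\sum_{b\subset Q}\langle(\pi_b\psi)^2\rangle_u=\sum_b\varphi_b\langle y_b\,\pi_b\psi\rangle_u .$$
Decompose $y=\sigma+c(\mathsf dF-h)+S(D(u)\theta-q)$. Use Proposition 6(b) for the first term, and Cauchy–Schwarz with Lemma 7 for the others. This gives
$$X\le Cm^{d/2}\big(n^{-a/4}|\theta|+|q-D(u)\theta|\big)X^{1/2}.$$
Since $(j-c\gamma)_b=-Z^{-1}\sum_{x:\,b-x\subset Q}\tau_x\pi_{b-x}\psi$, it follows that
$$\|j-c\gamma\|_u^2\le Z^{-2}|Q|X\le Cn^{-a/2}|\theta|^2+C|q-D(u)\theta|^2. \tag{14}$$

For $b\subset Q$ we have $\gamma_b=\pi_bU$, where $U=\sum_x((\theta\cdot x)\eta_x+\tau_xF)$ is summed over a large box. Thus $\sum_b\langle z_b\gamma_b\rangle_u=-2\langle U\sum_bz_b\rangle_u=0$, and so
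$$(j,\gamma)=(Sq,\gamma)=2\chi(u)\,q\cdot\theta .$$
Now (13) follows from (14) and the identity
$$\frac{(j+c\gamma)^2}{8c}=\frac{j\gamma}2+\frac{(j-c\gamma)^2}{8c}.\qquad∎$$

## 5. The entropy estimate

**Lemma 9.** *Let $\mu$ be a strictly positive probability on configurations on $\mathbb T_N^d$. For any function $U$ and any $b$-odd functions $J_b$,*
$$E_\mu\big[L_E(\log\mu-U)\big]\le E_\mu\sum_b\Big[J_b+\frac{(J_b+c_b\pi_bU)^2}{8c_b}\Big].$$

*Proof.* Fix $b$ and a pair $\eta\ne\eta^b$. Put $s=\mu(\eta)$, $s'=\mu(\eta^b)$, $c=c_b(\eta)=c_b(\eta^b)$ and $Y=(J_b+c_b\pi_bU)(\eta)$. This pair contributes to the right side minus the left side the amount
$$c(s-s')\log\frac s{s'}+(s-s')Y+\frac{s+s'}{8c}Y^2 .$$
Since $(s-s')\log(s/s')\ge2(s-s')^2/(s+s')$, this is bounded below by a perfect square. Configurations with $\eta=\eta^b$ contribute zero. ∎

**Proposition 10.** *There are $\kappa_0\in(0,1]$ and $C_0$ such that, for all large $N$, all $K\ge1$, all $t\ge0$ and every initial law,*
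$$H(t)\le e^{C_0Kt}\big(H(0)+C_0K^{C_0}N^{d-\kappa_0}\big).$$

*Proof.* By continuity in the initial law we may assume $\mu_0>0$, so that $\mu_t>0$ for all $t$. Write $E=E_{\mu_t}$.

*Step 1: the profile.* Choose $\varepsilon_0>0$ with $\varepsilon_0\le\rho_0\le1-\varepsilon_0$ and $f(\varepsilon_0)>0>f(1-\varepsilon_0)$. By the maximum principle, $\rho=\rho_K$ stays in $[\varepsilon_0,1-\varepsilon_0]$. The function $\rho(t/K,\cdot/\sqrt K)$ solves (1) with $K=1$, and its initial value is bounded in $C^5$ uniformly in $K$. So (C) gives
$$|\partial_t^k\nabla^l\rho|\le CK^{k+l/2}\qquad(2k+l\le3). \tag{15}$$
Put
$$\lambda=\log\frac\rho{1-\rho},\qquad\theta=\nabla\lambda,\qquad q=D(\rho)\theta .$$
Then $\lambda$ also satisfies (15), and $|\theta|^2+|q|^2\le CK$. From $\nabla\rho=\chi(\rho)\theta$ and (1) we get
$$\partial_t\lambda=\operatorname{div}q+\chi'(\rho)\,q\cdot\theta+\frac{Kf(\rho)}{\chi(\rho)},\qquad\operatorname{div}(\rho q)=\rho\operatorname{div}q+\chi(\rho)\,q\cdot\theta. \tag{16}$$

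Let $M\le N^{1/8}$ be large, and put $\ell=2M^7$. For large $N$, all local functions below can be regarded as functions on the torus. We write $\rho(x),q(x),\dots$ for values at $(t,x/N)$. The objects of Proposition 8 with parameters $(\theta(x),q(x))$ are denoted $F^x,z^x,\gamma^x,j^x$. Finally, $O_*(X)$ denotes a quantity bounded by $C(KM)^CX$, uniformly in $t$ and $\eta$.

*Step 2: the corrected entropy.* Put
$$W=N^{-1}\sum_x\tau_xF^x,\qquad U=\log\nu_t+W .$$
Each of $W$, $\partial_tW$ and $KL_GW$ is $O_*(N^{d-1})$. The forward equation therefore gives
$$\frac d{dt}(H-EW)=N^2E\,L_E(\log\mu_t-U)+KE\,L_G\log\frac{\mu_t}{\nu_t}-E\,\partial_t\log\nu_t+O_*(N^{d-1}). \tag{17}$$
Here $\partial_t\log\nu_t=\sum_x\partial_t\lambda(x)(\eta_x-\rho(x))$. Using $\log s\le s-1$ and the substitution $\eta\mapsto\eta^x$, we also get
$$E\,L_G\log\frac{\mu_t}{\nu_t}\le E\sum_x\Big[c_x(\eta^x)\frac{\nu_t(\eta^x)}{\nu_t(\eta)}-c_x(\eta)\Big]=E\sum_x(\eta_x-\rho(x))\Big[\frac{\tau_xc^+}{\rho(x)}-\frac{\tau_xc^-}{1-\rho(x)}\Big]. \tag{18}$$

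The terms that will appear are collected in the local function
$$G^x=\eta_0\operatorname{div}q(x)+\sum_i\frac{(j^x+c\gamma^x)^2_{b_i}}{8c_{b_i}}+(\eta_0-\rho(x))\Big[\frac{Kc^+}{\rho(x)}-\frac{Kc^-}{1-\rho(x)}-\partial_t\lambda(x)\Big].$$
It depends only on $\eta|_{\Lambda_{3M}}$, and $|G^x|\le CKM^{2d+2}$. Let $\bar G^x$ be its average over all permutations of the sites of $\Lambda_\ell$. Lemma 4 gives $\psi^x=O_*(1)$ with
$$\sum_{b\subset\Lambda_\ell}\pi_b\psi^x=\bar G^x-G^x .$$

*Step 3: the trial flux.* Apply Lemma 9 with
$$J_b=\frac1N\Big[(Sq(x_b))_b+\sum_y\tau_yz^y_{b-y}\Big]+\frac1{N^2}\sum_{y:\,b-y\subset\Lambda_\ell}\tau_y\pi_{b-y}\psi^y .$$
The terms $z^y$ cancel exactly in $\sum_bJ_b$. Summing the first term by parts gives
$$N^2\sum_bJ_b=\sum_x\tau_x\big[\eta_0\operatorname{div}q(x)+\bar G^x-G^x\big]+O_*(N^{d-1}).$$
Over distances of order $M$, the parameters $\theta$ and $q$ vary by $O_*(1/N)$, and $F,z$ are linear in them. So for $b=b_i+x$,
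$$NJ_b=\tau_xj^x_{b_i}+O_*(1/N),\qquad N\pi_bU=\tau_x\gamma^x_{b_i}+O_*(1/N).$$
Insert these in Lemma 9 and combine with (17) and (18). The three terms defining $G^x$ cancel against $-G^x$, leaving
$$\frac d{dt}(H-EW)\le E\sum_x\tau_x\bar G^x+O_*(N^{d-1}). \tag{19}$$

*Step 4: the equation cancels the linear term.* From now on, $\bar\eta_x$ is the average of $\eta$ over $x+\Lambda_\ell$. The function $\bar G^x$ is the mean of $G^x$ when its arguments are sampled from $\eta|_{\Lambda_\ell}$ without replacement. Sampling with replacement gives $\langle G^x\rangle_{\bar\eta_0}$. The two samples can be coupled to agree except with probability at most $|\Lambda_{3M}|^2/|\Lambda_\ell|\le CM^{-5d}$. Hence
$$|\bar G^x-\langle G^x\rangle_{\bar\eta_0}|\le CK/M .$$

Drop the argument $x$ for a moment. Since $D$ is bounded and smooth on $(0,1)$, we have $|q-D(u)\theta|^2\le CK(u-\rho)^2$. Also,
$$\frac{\langle c^+\rangle_u}\rho-\frac{\langle c^-\rangle_u}{1-\rho}=\frac{f(\rho)}{\chi(\rho)}+O(|u-\rho|).$$
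So (13) gives, for $u\in(0,1)$ and by continuity for $u\in[0,1]$,
$$\langle G\rangle_u\le u\operatorname{div}q+\chi(u)\,q\cdot\theta+(u-\rho)\Big[\frac{Kf(\rho)}{\chi(\rho)}-\partial_t\lambda\Big]+CK\big(M^{-a'}+(u-\rho)^2\big).$$
Expand $\chi(u)$ around $\rho$. By (16), the term linear in $u-\rho$ vanishes and the constant term is $\operatorname{div}(\rho q)$. The latter has integral zero, so its sum over the lattice is $O_*(N^{d-1})$. Thus (19) becomes
$$\frac d{dt}(H-EW)\le CK\,E\sum_x(\bar\eta_x-\rho(x))^2+CKM^{-a'}N^d+O_*(N^{d-1}). \tag{20}$$

*Step 5: Gronwall.* Put $Y_x=\bar\eta_x-E_{\nu_t}\bar\eta_x$, so that $\bar\eta_x-\rho(x)=Y_x+O_*(1/N)$. Colour the torus greedily with $|\Lambda_{2\ell}|\le2^d|\Lambda_\ell|$ colours, so that sites of equal colour are more than $2\ell$ apart. Within a colour class $\mathcal C$, the $Y_x$ are independent under $\nu_t$. So (B) gives
$$|\Lambda_\ell|\,E\sum_{x\in\mathcal C}Y_x^2\le H+|\mathcal C|\log3 .$$
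Summing over the colours yields $E\sum_xY_x^2\le2^dH+CN^d/|\Lambda_\ell|$. With (20) and $W=O_*(N^{d-1})$, this gives
$$\frac d{dt}(H-EW)\le CK\,(H-EW)+CK^C\big(M^{-a'}+M^C/N\big)N^d .$$
Take $M$ to be the integer part of a sufficiently small fixed power of $N$, and apply Gronwall's inequality. ∎

## 6. Proofs of the theorems

*Proof of Theorem 1.* The left side is bounded by a constant depending only on $d$ and $\alpha$, so we may take $N$ large. Put $\kappa'=\min(\kappa_0,\kappa_1)$ and $\mathfrak c=\kappa'/(2C_0)$. Then $e^{C_0KT}\le N^{\kappa'/2}$, and Proposition 10 gives
$$H(t)\le C_TN^{d-\kappa'/3}\qquad(t\le T).$$

For $k\in\mathbb Z^d$, the $k$-th Fourier coefficient of $\rho^N(t)-\rho_K(t)$ is $X_k+\delta_k$, where
$$X_k=N^{-d}\sum_xe^{-2\pi ik\cdot x/N}\big(\eta_x(t)-\rho_K(t,x/N)\big)$$
and $\delta_k$ is the error of a Riemann sum. Applying (B) to the real and imaginary parts gives
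$$E|X_k|^2\le2N^{-d}(H(t)+\log3)\le C_TN^{-\kappa'/3}.$$
By (15), for any $s\in(0,1]$,
$$|\delta_k|\le C\min\{1,(|k|+\sqrt K)/N\}\le C\sqrt K\,\big((1+|k|)/N\big)^s .$$
Choose $s<\alpha-d/2$, and sum the squares against $(1+|k|^2)^{-\alpha}$. The result is at most $C_{T,\alpha}(N^{-\kappa'/3}+KN^{-2s})$. This proves the theorem with $\kappa=\min(\kappa'/3,s)$. ∎

*Proof of Theorem 2.* For large $K$ and $t\in[t_0,T]$, the sharp interface limit gives
$$\|\rho_K(t)-\Xi_t\|_{H^{-\alpha}}^2\le\|\rho_K(t)-\Xi_t\|_{L^2}^2\le\varepsilon^2+C'_\varepsilon K^{-1/2}.$$
Combine this with Theorem 1, let $N\to\infty$, and then let $\varepsilon\to0$. ∎
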